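# Short Proofs for the Cost of Fairness of Indivisible Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Sun and Xing showed that, for $n$ agents with normalized additive costs, requiring EQ1 or EF1 raises the optimal social cost by at most $1$, and that this is asymptotically tight. In contrast, requiring EQX can raise it by an amount arbitrarily close to $n$, and the best EQX allocation is NP-hard to approximate within any smaller additive error. We give short, self-contained proofs. The EQ1 bound comes from a new one-line algorithm. Both EQX results come from one construction in which all agents use the same weights, apart from one surcharge each. A similar construction improves the additive inapproximability of EF1 from $\frac{n-1}{2n+2}$ to $\frac12$ for every $n\ge3$.

## 1. Definitions and results

There are $n\ge2$ agents and a set $O$ of $m$ chores. Agent $i$ has a nonnegative additive cost function $c_i$ with $c_i(O)=1$. An *allocation* is a partition $A=(A_1,\dots,A_n)$ of $O$.

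The *load* of agent $i$ is $\ell_i=c_i(A_i)$, and the *social cost* is $\mathrm{SC}(A)=\sum_i\ell_i$. Let $r_i$ be the load of agent $i$ after her costliest chore is deleted, with $r_i=0$ if $A_i$ is empty. The allocation is

- **EQ1** if $r_i\le \ell_j$ for all $i,j$;
- **EF1** if $r_i\le c_i(A_j)$ for all $i,j$;
- **EQX** if $c_i(A_i\setminus\{o\})\le \ell_j$ for all $i,j$ and all $o\in A_i$.

Let $\mathrm{OPT}$ be the minimum social cost, and let $\mathrm{OPT}_F$ be the minimum among allocations with property $F$. The *cost of fairness* $\mathrm{CoF}_n(F)$ is the supremum of $\mathrm{OPT}_F-\mathrm{OPT}$ over all instances with $n$ agents.

The following is the main result of Li, Sun and Xing [1, Theorems 1–4 and 7, Corollary 1].

**Theorem 1.** *Fix $n\ge2$.*

**(a)** *An EQ1 allocation of social cost at most $1$ exists and can be found in polynomial time. The same holds for EF1. Hence both costs of fairness are at most $1$.*

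**(b)** *$\mathrm{CoF}_n(\mathrm{EQ1})\ge1-1/n$. If $n\ge3$, then also $\mathrm{CoF}_n(\mathrm{EF1})\ge 1-1/n$.*

**(c)** *$\mathrm{CoF}_n(\mathrm{EQX})=n$.*

**(d)** *It is NP-hard to approximate $\mathrm{OPT}_{\mathrm{EQX}}$ within any additive constant smaller than $n$, or within any constant factor.*

The condition $n\ge3$ in (b) is not stated in [1], but the proof there uses a third agent, and the condition is necessary. For two agents, Sun, Chen and Doan [2] proved $\mathrm{OPT}_{\mathrm{EF1}}\le\frac54\mathrm{OPT}$. Since $\mathrm{OPT}\le 1$, this gives $\mathrm{CoF}_2(\mathrm{EF1})\le\frac14$.

We also prove the remaining inapproximability results of [1], in a stronger form.

**Theorem 2.** *Fix $n\ge3$ and $F\in\{\mathrm{EQ1},\mathrm{EF1}\}$. It is NP-hard to approximate $\mathrm{OPT}_F$ within any additive constant smaller than $\frac12$, or within any constant factor.*

For EQ1 this is [1, Theorem 5 and Corollary 2]. For EF1, the previous additive bound was $\frac{n-1}{2n+2}$, and hardness for every constant factor required $n\ge4$ [1, Theorems 8 and 10].

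### What is new

To our knowledge, the only previous proof of Theorem 1 is the one in [1]. It has two long parts, and we replace both.

**The EQ1 upper bound.** The proof in [1] repairs an optimal allocation while tracking a digraph of violations and three classes of agents. An observation, two lemmas and a nested claim control how the classes change. We use a different algorithm: the least loaded agent picks a chore, and may take it from anyone she can underbid. One monotonicity property yields both the cost bound and fairness. The algorithm combines the greedy rule for equitability [3, 4] with the idea of deferred acceptance [5].

**The EQX results.** In [1], parts (c) and (d) have separate constructions and separate case analyses. The reduction for (d) uses cost scales that depend on the agent, and eliminates the agents one at a time. We derive both parts from one short lemma, with no agent-dependent scales and no elimination. Three ingredients already appear in the two constructions of [1]: one very costly chore per agent, geometrically growing weights, and ties forced by zero-cost chores. Our contribution is to combine them over a common weight function, so that a single tie forces a solution of Partition.

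The EF1 upper bound and part (b) already have short proofs in [1]. We give condensed versions in Section 4 for completeness. The separate two-agent results of [1] (Theorems 6, 9 and 11) are not treated here.

The only outside fact our proofs use is the NP-hardness of **Partition** [6]: given positive integers with sum $2T$, where $T$ is an integer, decide whether some of them sum to $T$.

## 2. EQ1 with social cost at most 1

Start with all chores unassigned. The *price* $p(o)$ of a chore is its cost to its current holder, or $\infty$ if it is unassigned. Chore $o$ is *available* to agent $i$ if $c_i(o)<p(o)$.

> **Algorithm.** While some chore is unassigned, an agent of minimum load takes the available chore that costs her least, removing it from its holder if it has one.

Ties are broken arbitrarily. A step is always possible, because an unassigned chore is available to everyone.

**Termination.** Prices only fall, so the set of chores available to an agent only shrinks. A chore leaves this set when she takes it. Hence there are at most $nm$ steps. Since she always takes the cheapest chore in the set, we also have:

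$$\text{if $i$ has ever taken $o$, and $o'$ is now available to $i$, then } c_i(o)\le c_i(o'). \tag{$*$}$$

**Social cost.** At the end, let $k$ hold a chore of the highest price $P$. If some chore $o$ were available to $k$, then $(*)$ would give $P\le c_k(o)<p(o)$, which is impossible. So $p(o)\le c_k(o)$ for every $o$, and
$$\mathrm{SC}(A)=\sum_{o}p(o)\le c_k(O)=1 .$$

**Fairness.** Let $\tau$ be the largest load that any agent has at the start of one of her own turns. We show that $r_i\le\tau\le\ell_j$ at the end, for all $i,j$.

After her last turn, an agent holds a set of cost at most $\tau$ plus one chore. From then on she can only lose chores. Hence $r_i\le\tau$, which is also trivially true if she never has a turn.

At the moment when an agent of load $\tau$ is about to pick, all loads are at least $\tau$. Suppose that from then on some agent drops below $\tau$ by losing a chore. She is then the only agent below $\tau$, so she picks next. By $(*)$, her new chore costs her at least as much as the lost one, so she returns to at least $\tau$. Inductively, after each step all loads are at least $\tau$, except possibly that of the agent who has just lost a chore. The last step takes an unassigned chore, so nobody loses one. Hence all final loads are at least $\tau$.

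This proves Theorem 1(a) for EQ1. ∎

## 3. One construction for EQX

Take an instance of Partition with sum $2T$. Create the following chores, each with a *weight* $w$:

- one *number chore* for each integer, with that integer as its weight;
- $n-2$ *fillers*, of weights $4T,8T,\dots,2^{n-1}T$ (none if $n=2$);
- $n$ *personal chores* $b_1,\dots,b_n$, of weight $0$.

Each filler outweighs all lighter chores put together. Let $W$ be the total weight, and let $K>W$ be an integer. Every chore costs every agent its weight, except that $b_i$ costs agent $i$ a surcharge of $K$. Each agent has total cost $W+K$, so dividing by $W+K$ normalizes the instance.

Call agent $i$ *free* if she does not hold $b_i$. Before normalization, the social cost is $W$ plus $K$ for each agent who is not free.

**Lemma.** *If the Partition instance has a solution, then in some EQX allocation every agent is free. If it has none, then in every EQX allocation no agent is free.*

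*Proof.* Given a solution, give agent 1 one half of the number chores together with $b_2,\dots,b_n$. Give agent 2 the other half together with $b_1$. Give every other agent one filler. Agents 1 and 2 have the minimum load $T$, and all other bundles are singletons. So the allocation is EQX, and everyone is free.

Conversely, take an EQX allocation with a free agent $h$. Her load is at most $W<K$. An agent who is not free therefore holds only her own personal chore, since deleting any other chore would leave her a load of at least $K$. It follows that the personal chore of a free agent is held by another free agent.

Thus $b_h$ is held by a free agent $i\ne h$, and $b_i$ is held by a free agent $j\ne i$. Both $i$ and $j$ hold a chore that costs them nothing. By EQX, both have the minimum load $\lambda$:
$$w(A_i)=w(A_j)=\lambda .$$

Neither holds a filler, since the heaviest filler in $A_i\cup A_j$ would make its bundle the heavier of the two. Hence $\lambda\le T$. Every filler costs more than $\lambda$, so by EQX it is alone in its bundle. The $n-2$ fillers are therefore the entire bundles of the other $n-2$ agents. So $i$ and $j$ hold all the number chores and split them equally. ∎

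**Proof of Theorem 1(c).** EQX allocations exist by the greedy rule of [3, 4]: a least loaded agent repeatedly takes her costliest unassigned chore. Each agent's last chore is the cheapest in her bundle, and her load without it was minimum when she took it. Since loads only grow, the result is EQX. Every allocation has social cost at most $n$, so $\mathrm{CoF}_n(\mathrm{EQX})\le n$.

For the lower bound, apply the Lemma to an instance with no solution, such as the single integer $2$. Every EQX allocation costs $W+nK$, whereas any allocation in which everyone is free costs $W$. The normalized difference $nK/(W+K)$ tends to $n$ as $K\to\infty$. ∎

**Proof of Theorem 1(d).** Set $K=LW$ for a constant integer $L\ge2$. The construction takes polynomial time. By the Lemma, the normalized value of $\mathrm{OPT}_{\mathrm{EQX}}$ is
$$\frac1{L+1}\quad\text{if Partition has a solution,}\qquad \frac{1+nL}{L+1}\quad\text{otherwise.}$$
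As $L$ grows, the difference tends to $n$ and the ratio tends to infinity. For a large enough constant $L$, an approximation of either kind in (d) therefore decides Partition. ∎

**Remark (zero costs are not needed).** Give $b_1$ weight $\frac{n-1}{2n}$ and every other personal chore weight $\frac1{2n}$, keeping the surcharges. The total added weight is less than $1$ and the old costs were integers, so every violation of EQX remains a violation. The allocation built from a solution remains EQX, since agents 1 and 2 still share the minimum load. Thus (c) and (d) hold for strictly positive costs. In particular, they hold for the variant of EQX in [4], which ignores zero-cost chores.

## 4. The remaining parts of Theorem 1

The arguments in this section follow [1].

**Proof of Theorem 1(a) for EF1.** In round robin, the agents take turns in cyclic order, each taking her cheapest unassigned chore. Between two consecutive picks of $i$, any other agent $j$ picks a chore that costs $i$ at least as much as the earlier of the two. So $A_i$ without its last chore costs $i$ at most $c_i(A_j)$, and the result is EF1 [7].

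Run round robin $n$ times, once with each starting agent. If $i$ picks at step $t$, she pays at most the cost of her $t$-th cheapest chore, because only $t-1$ chores are gone. Over the $n$ runs, she picks at each step $t=1,\dots,m$ exactly once, so she pays at most $1$ in total. The $n$ social costs therefore sum to at most $n$, and the best run has social cost at most $1$. ∎

**Proof of Theorem 1(b).** Take $M$ *small* chores and one further chore $e$, and let $0<\delta<1/M$. Agent 1 pays $\delta$ for each small chore and $1-M\delta$ for $e$. Every other agent pays $1/M$ for each small chore and $0$ for $e$. Then $\mathrm{OPT}\le M\delta$. If $x_i$ is the number of small chores held by $i$, then $\mathrm{SC}(A)\ge1-x_1/M$.

For EQ1, take $M=n$. If $x_j=0$ for some $j\ne1$, then $\ell_j=0$ while another agent holds two small chores, which violates EQ1. Hence $x_1\le1$ and $\mathrm{SC}(A)\ge1-1/n$. Let $\delta\to0$.

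For EF1 with $n\ge3$, choose $j\ne1$ who does not hold $e$. The EF1 conditions of agents 1 and $j$ give $x_1\le x_j+1\le x_i+2$ for every $i$. Hence $x_1\le M/n+2$ and $\mathrm{SC}(A)\ge1-1/n-2/M$. Take $\delta=M^{-2}$ and let $M\to\infty$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

We again use common weights and surcharges. Given a Partition instance with sum $2T$, create the number chores, a chore $z$ of weight $0$, two chores $u,v$ of weight $H$ each, and fillers as follows.

| $F$ | $H$ | Fillers |
|---|---|---|
| EQ1 | $T$ | $n-3$ of weight $T$ |
| EF1 | $3T$ | $n-3$ of weight $3T$, and one of weight $2T$ |

Let $W$ be the total weight, and let $K=LW$ for a constant integer $L\ge2$. Agent $n$ pays a surcharge of $2K$ on $z$. Every other agent pays a surcharge of $K$ on each of $u$ and $v$. So each agent has total cost $W+2K$. The use of two equal chores to force a threshold comes from [1].

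Call an allocation *clean* if nobody pays a surcharge, that is, if agent $n$ holds $u$ and $v$ but not $z$. A clean allocation has social cost $W$ and satisfies $r_n\ge H$. Any other allocation costs at least $W+K$. As $L$ grows, the normalized gap $K/(W+2K)$ tends to $\frac12$ and the ratio $(W+K)/W$ tends to infinity. It therefore suffices to show that a clean allocation with property $F$ exists if and only if Partition has a solution.

**From a solution to an allocation.** Give the two halves of the number chores to agents 1 and 2. Give $z$ to agent 1, a filler of weight $H$ to each of the agents $3,\dots,n-1$, and $u,v$ to agent $n$. For EF1, also give the filler of weight $2T$ to agent 2.

The allocation is clean, every bundle weighs at least $T$, and $r_i\le T$ for all $i<n$. So only agent $n$ needs checking. For EQ1, $r_n=T$. For EF1, $r_n=3T$, the bundles $A_2,\dots,A_{n-1}$ each weigh $3T$, and $c_n(A_1)=T+2K\ge3T$. In both cases the allocation has property $F$.

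**From a clean EQ1 allocation to a solution.** Each of the first $n-1$ bundles weighs at least $r_n\ge T$. Together they weigh at most $(n-1)T$, so each weighs exactly $T$. One of them contains no filler, and its number chores sum to $T$.

**From a clean EF1 allocation to a solution.** Let $h$ hold $z$. By the EF1 condition of agent $n$, each of the $n-2$ agents other than $h$ and $n$ holds weight at least $3T$. The number chores weigh only $2T$ in total, so each of these agents holds exactly one of the $n-2$ fillers.

Let $i$ hold the filler of weight $2T$, together with number chores of total weight $x$. Then $x\ge T$ and $r_i=x$. Agent $h$ holds only $z$ and number chores, so EF1 gives
$$x=r_i\le c_i(A_h)\le2T-x .$$
Hence $x=T$. ∎
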